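# A short proof of the Cai–Musta central limit theorem for the marginal expected shortfall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Musta proved that an extrapolation estimator of the marginal expected shortfall is asymptotically normal under asymptotic independence. Their proof uses a functional central limit theorem and bracketing entropy. We derive the theorem from one moment formula, Chebyshev's inequality and Lyapunov's central limit theorem. The proof needs fewer hypotheses, allows a larger range of sample fractions, and does not require continuous margins.

## 1. The theorem

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(X,Y)$ with $X>0$ and marginal distribution functions $F_1,F_2$. For $t>1$ put

$$U_j(t)=\inf\{x:F_j(x)\ge 1-1/t\},\qquad B_t=\{Y>U_2(t)\},$$

and set $U_1(t)=0$ for $0<t\le1$. The *marginal expected shortfall* is $\theta_p=E[X\mid B_{1/p}]$.

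Let $\gamma\in(0,1)$ be the tail index of $X$, and let $\eta$ be the coefficient of tail dependence of Ledford and Tawn [8]. As in [3], we work under asymptotic independence, with

$$a:=1/\eta>1,\qquad \xi:=1+\gamma-a>0,$$

and we assume that, as $t\to\infty$,

$$c_t(x):=t^{a}\,P\big(X>U_1(t/x),\,B_t\big)\longrightarrow c(x)\in(0,\infty)\qquad(x>0).$$

We use two further hypotheses. Throughout, $C$ denotes a constant that may change from line to line.

**(H1)** There are $q>2$, $\beta_1>q\gamma$, $\beta_2\in[0,\gamma)$ and $\tau<0$ such that $\int_0^1c(x)x^{-q\gamma-1}\,dx<\infty$ and, for large $t$,

$$|c_t(x)-c(x)|\le C\,t^{\tau}\min(x^{\beta_1},x^{\beta_2})\qquad(0<x<t).$$

**(H2)** For some regularly varying function $A$ of index $\rho<0$,

$$\sup_{x>1}\Big|x^{-\gamma}\frac{U_1(tx)}{U_1(t)}-1\Big|=O(A(t)).$$

Let $k=k(n)$ be integers with $k\to\infty$ and $k/n\to0$. Let $0<p=p(n)\le k/n$ and $d_n=k/(np)$. Write $Y_{n-k,n}$ for the $(k+1)$th largest $Y_i$. Given estimators $\hat\gamma$ and $\hat\eta$, put $\hat\xi=1+\hat\gamma-1/\hat\eta$. The estimator of Cai and Musta is

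$$\hat\theta_p=d_n^{\hat\xi}\,\hat\theta_{k/n},\qquad \hat\theta_{k/n}=\frac1k\sum_{i=1}^nX_i\mathbf 1\{Y_i>Y_{n-k,n}\}.$$

Finally, define

$$T_n=\sqrt k\,(n/k)^{(1-a)/2},\qquad J(s)=s\int_0^\infty c(x)x^{-s-1}\,dx,\qquad \kappa_*=\min(\xi,|\tau|,|\rho|).$$

**Theorem.** *Assume (H1) and (H2). Suppose that, for some $\kappa\in(0,\kappa_*)$,*

$$T_n\to\infty,\qquad T_n(k/n)^{\kappa}\to0,\qquad T_n(\hat\xi-\xi)\log d_n\xrightarrow{P}0. \tag{1}$$

*Then*

$$T_n\Big(\frac{\hat\theta_p}{\theta_p}-1\Big)\xrightarrow{d}N(0,\sigma^2),\qquad \sigma^2=\frac{J(2\gamma)}{J(\gamma)^2}.$$

This contains the main theorem of [3], Theorem 2.1 in the arXiv version. Section 5 checks the implication and records three corrections that the arXiv statement needs. One of them is a missing factor in the variance.

## 2. Previous work and what is new

Cai, Einmahl, de Haan and Zhou [2] treated the asymptotically dependent case $\eta=1$. Under asymptotic independence, Das and Fasen-Hartmann [5] proved consistency of empirical and extrapolated estimators, and Cai and Musta [3] proved asymptotic normality. Wang, Chen and Li [10] adapted the framework of [3] to the tail Gini functional, under essentially the same hypotheses and again with a limiting Gaussian process. I know of no earlier proof of the Cai–Musta theorem other than theirs.

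That proof has two parts.

- The probabilistic part establishes weak convergence of a process indexed by the threshold. It uses a bracketing central limit theorem and an entropy estimate in two regimes. The random threshold is then inserted through a Skorokhod construction and continuity of the Gaussian limit.
- The analytic part finds the asymptotics of $\theta_p$ by dominated convergence. A five-part lemma then controls the bias, including the effect of a nonlinear distortion of the argument of $c_t$ caused by the margin of $X$.

The new proof replaces each part with one observation.

1. **Two deterministic thresholds suffice.** The level of the random threshold has relative error of order $k^{-1/2}$, which is $o(1/T_n)$. So the estimator lies, with probability tending to one, between two i.i.d. sums that have the *same* normal limit. No process, tightness or joint convergence is needed.
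2. **One moment formula suffices.** We compare $X$ pointwise with a power of its Pareto transform, so the argument of $c_t$ is never distorted. The resulting formula gives the asymptotics of $\theta_p$, the bias, the variance and Lyapunov's condition at once.

The hypotheses also become weaker. We drop the square-integrability condition on $c$, the uniformity in a second argument of $c_t$, and the restriction $\rho<(1-a)/2$. We do not need continuous margins, which the proof in [3] uses implicitly. The range of $k$ is larger, and Section 6 shows that its upper exponent cannot be raised in general.

Two ideas have precedents. Stupfler [9] reduced randomly thresholded mean excesses to Lyapunov's theorem at deterministic thresholds; see also Daouia, Hachem and Stupfler [4]. The fact that marginal empirical fluctuations are negligible under asymptotic independence appears in [6] and [7], and in the last step of [3]. We use no result from these papers.

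The only limit theorem we quote, besides Slutsky's lemma, is the following form of Lyapunov's theorem [1, Theorem 27.3]. *Suppose that for each $n$ the variables $\zeta_{n1},\dots,\zeta_{nn}$ are i.i.d., that $n\operatorname{Var}\zeta_{n1}\to\sigma^2\in(0,\infty)$, and that $nE|\zeta_{n1}|^q\to0$ for some $q>2$. Then $\sum_i(\zeta_{ni}-E\zeta_{ni})\xrightarrow{d}N(0,\sigma^2)$.*

Sections 3 and 4 contain the whole proof.

## 3. The moment formula

**Lemma.** *Assume (H1) and (H2), and let $0<\kappa<\kappa_*$. There is $D\in(0,\infty)$ such that, for each $r\in[1,q]$, we have $0<J(r\gamma)<\infty$ and*

$$E[X^r\mathbf 1_{B_t}]=D^rJ(r\gamma)\,t^{r\gamma-a}\,\big(1+O(t^{-\kappa})\big)\qquad(t\to\infty). \tag{2}$$

*Moreover, with $\mu=DJ(\gamma)$,*

$$\theta_{1/t}=\mu\,t^{\xi}\big(1+O(t^{-\kappa})\big). \tag{3}$$

**Proof.** Fix $r$ and write $s=r\gamma$. For $b>0$ put $J_t(b)=b\int_0^\infty c_t(x)x^{-b-1}\,dx$.

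*Step 1: reduction to $J_t$.* Let $L(u)=u^{-\gamma}U_1(u)$. Since $\kappa<|\rho|$, (H2) gives

$$\sup_{v>u}|\log L(v)-\log L(u)|=O(u^{-\kappa}).$$

By Cauchy's criterion, $L(u)=D(1+O(u^{-\kappa}))$ for some $D\in(0,\infty)$. As $U_1$ is locally bounded, it follows that

$$|U_1(u)^r-D^ru^{s}|\le Cu^{s-\kappa}\qquad(u\ge1/2).$$

Let $Z=\sup\{u>0:U_1(u)<X\}\in[1,\infty)$. Then $U_1(u)<X\le U_1(v)$ whenever $0<u<Z<v$. Letting $u\uparrow Z$ and $v\downarrow Z$ gives

$$|X^r-D^rZ^{s}|\le CZ^{s-\kappa}.$$

Also $Z^b=b\int_0^\infty\mathbf 1\{X>U_1(u)\}u^{b-1}\,du$ for $b>0$. Tonelli's theorem and the substitution $u=t/x$ give $E[Z^b\mathbf 1_{B_t}]=t^{b-a}J_t(b)$. Hence

$$\big|\,t^{a-s}E[X^r\mathbf 1_{B_t}]-D^rJ_t(s)\big|\le C\,t^{-\kappa}J_t(s-\kappa), \tag{4}$$

provided these two values of $J_t$ are finite, which Step 2 shows.

*Step 2: estimating $J_t$.* Put $\beta=\max(\beta_2,\,a-1+\kappa)$. Since $\kappa<\xi$, we have $\beta<\gamma\le s<\beta_1$. We claim that, for large $t$ and all $x\ge1$,

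$$c(x)\le Cx^{\beta-\kappa},\qquad |c_t(x)-c(x)|\le Cx^{\beta}\max(t,x)^{-\kappa}. \tag{5}$$

Note that $c_t(x)\le t^aP(B_t)\le t^{a-1}$ for all $x$. For large $x$, (H1) with $t=2x$ therefore gives

$$c(x)\le(2x)^{a-1}+C(2x)^\tau x^{\beta_2}\le Cx^{\beta-\kappa}.$$

This extends to all $x\ge1$ because $c$ is nondecreasing. For $x<t$, the second bound in (5) follows from (H1). For $x\ge t$, it follows from the first bound and $c_t(x)\le t^{a-1}\le x^{\beta-\kappa}$. This proves (5).

Now integrate, using (H1) on $(0,1]$ and (5) on $(1,\infty)$. We get

$$0<J(s)<\infty,\qquad J_t(s)=J(s)+O(t^{-\kappa}),\qquad J_t(s-\kappa)=O(1).$$

The second estimate uses $\max(t,x)\ge t$. The third uses $\max(t,x)\ge x$, which gives $c_t(x)\le Cx^{\beta-\kappa}$ for $x\ge1$. In all three cases the integral over $(1,\infty)$ is controlled by $\int_1^\infty x^{\beta-s-1}dx<\infty$. Together with (4), these estimates prove (2).

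*Step 3: proof of (3).* If $F_2$ is continuous, then $P(B_t)=1/t$, and (3) is (2) with $r=1$.

In general, $P(B_t)>0$ by (2), so we may put $t'=1/P(B_t)\ge t$. Since $F_2(U_2(t))=1-1/t'$, we have $U_2(t')=U_2(t)$, so $B_{t'}=B_t$. Applying (2) with $r=1$ at both $t$ and $t'$ gives $(t'/t)^{\gamma-a}=1+O(t^{-\kappa})$. As $\gamma\ne a$, we obtain $t'=t(1+O(t^{-\kappa}))$, and (3) follows. ∎

## 4. Proof of the theorem

Put $t=n/k$, so that $T_n^2=nt^{-a}$ and $kt^\xi=T_n^2t^\gamma$. Since $a>1$, we have $T_n=o(\sqrt k)$. Thus $\varepsilon=(T_n\sqrt k)^{-1/2}$ satisfies

$$\varepsilon\sqrt k\to\infty,\qquad \varepsilon T_n\to0.$$

In particular $\varepsilon\to0$. Set $t_\pm=t/(1\pm\varepsilon)$ and

$$R=\frac{\hat\theta_{k/n}}{\mu t^\xi},\qquad S_\pm=\frac1{\mu kt^\xi}\sum_{i=1}^nX_i\mathbf 1\{Y_i>U_2(t_\pm)\}.$$

*Step 1: the squeeze.* The variable $Y_{n-k,n}$ has the law of $U_2(1/V)$, where $V$ is the $(k+1)$th smallest of $n$ independent uniform variables on $(0,1)$. This $V$ has mean $(k+1)/(n+1)$ and variance at most $(k+1)/n^2$, so $E(tV-1)^2=O(1/k)$. By Chebyshev's inequality, $P(|tV-1|>\varepsilon)\to0$.

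Hence $U_2(t_+)\le Y_{n-k,n}\le U_2(t_-)$ with probability tending to one. Since every $X_i$ is positive,

$$P(S_-\le R\le S_+)\to1. \tag{6}$$

*Step 2: both bounds have the same limit.* Fix either sign. Then $T_nS_\pm=\sum_i\zeta_{ni}$, where

$$\zeta_{ni}=\frac{X_i\mathbf 1\{Y_i>U_2(t_\pm)\}}{\mu T_nt^\gamma}.$$

By (2), for $1\le r\le q$,

$$nE\zeta_{n1}^r=\frac{J(r\gamma)}{J(\gamma)^r}\,T_n^{2-r}\big(1+O(\varepsilon+t^{-\kappa})\big). \tag{7}$$

By (1) and the choice of $\varepsilon$, we have $\varepsilon+t^{-\kappa}=o(1/T_n)$. Taking $r=1,2,q$ gives

$$nE\zeta_{n1}=T_n+o(1),\qquad nE\zeta_{n1}^2\to\sigma^2,\qquad nE\zeta_{n1}^q\to0.$$

Also $n(E\zeta_{n1})^2\sim T_n^2/n=t^{-a}\to0$. Lyapunov's theorem now gives $T_n(S_\pm-1)\xrightarrow{d}N(0,\sigma^2)$ for each sign. By (6), for every real $z$,

$$P\big(T_n(S_+-1)\le z\big)-o(1)\le P\big(T_n(R-1)\le z\big)\le P\big(T_n(S_--1)\le z\big)+o(1).$$

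Therefore $T_n(R-1)\xrightarrow{d}N(0,\sigma^2)$.

*Step 3: extrapolation.* Since $td_n=1/p$,

$$\frac{\hat\theta_p}{\theta_p}=R\cdot e^{(\hat\xi-\xi)\log d_n}\cdot\frac{\mu p^{-\xi}}{\theta_p}. \tag{8}$$

The second factor is $1+o_P(1/T_n)$ by (1). The third is $1+O(p^\kappa)=1+o(1/T_n)$ by (3), (1) and $p\le k/n$. Slutsky's lemma completes the proof. ∎

## 5. The theorem of Cai and Musta is a special case

Numbering in this section refers to the arXiv version of [3]; I have not compared the journal text. Our $\gamma$, $\rho$ and $c(x)$ are their $\gamma_1$, $\rho_1$ and $c(x,1)$. Their setting has $\eta<1$, as recorded in their Remark 2.2.

**Conditions B(1)–B(4).** Condition B(1) includes $\xi>0$ and the integrability in (H1), with $q=2+\bar\delta$. Conditions B(2) and B(3), taken at $y=1$, give the bound in (H1). Condition B(4) is (H2) with the extra restriction $\rho<(1-a)/2$.

**Condition B(6).** This says that $\hat\gamma$ and $\hat\eta$ are $\sqrt k$-consistent, so $\hat\xi-\xi=O_P(k^{-1/2})$. Their theorem also assumes $(n/k)^{(1-a)/2}\log d_n\to0$. Together these give the third condition in (1).

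**Condition B(5).** Define the continuous increasing function

$$h(v)=1-\frac1{a+2v}\qquad(v>-a/2).$$

Since $T_n^2(k/n)^{2\kappa}=n(k/n)^{a+2\kappa}$, the second condition in (1) says $k=o(n^{h(\kappa)})$. It therefore holds for some $\kappa\in(0,\kappa_*)$ whenever

$$k=O(n^\alpha)\quad\text{with}\quad\alpha<h(\kappa_*). \tag{9}$$

In this notation, B(5) requires $k=O(n^\alpha)$ with $1-\eta<\alpha<\min_i h(\kappa_i)$, where

$$\kappa_1=\frac{\lambda\gamma}2,\quad \kappa_2=1-a+\lambda\gamma,\quad \kappa_3=|\tau|-\beta_2(1-\gamma),\quad \kappa_4=|\rho|-\frac{a-1}2,$$

and $\max(\beta_2,(a-1)/\gamma)<\lambda<1$. All four numbers $\kappa_i$ exceed $-a/2$. Since $\kappa_2<\xi$, $\kappa_3\le|\tau|$ and $\kappa_4<|\rho|$, condition B(5) implies (9).

**Three corrections to the printed statement.**

1. *The lower bound on $k$.* The inequality $\alpha>1-\eta$ is meant to ensure $T_n\to\infty$, the first condition in (1), and the proof in [3] uses it that way. An upper bound on $k$ cannot ensure this. One must require $k/n^{1-\eta}\to\infty$, as in [10, Assumption 5]. This is necessary for a nondegenerate normal limit, because $T_n(\hat\theta_p/\theta_p-1)\ge-T_n$.

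2. *The inequality in B(3).* As printed, B(3) requires $\beta_2>|\tau|/(1-\gamma)$. Then $\kappa_3<0$ and $h(\kappa_3)<h(0)=1-\eta$, so no $\alpha$ satisfies B(5). The consistent version is $0<\beta_2<\min(\gamma,|\tau|/(1-\gamma))$, as in [10, Assumption 4]. Our theorem imposes no relation between $\beta_2$ and $\tau$, so it covers both readings.

3. *The variance.* The statement in [3] prints $\sigma^2=J(\gamma)^{-2}$. The proof there arrives at $J(2\gamma)/J(\gamma)^2$, as ours does. The example below shows that the two expressions differ.

## 6. An example, and sharpness of the range of $k$

Let $1<a<1+\gamma$ and $2\gamma<a$. Let $V$ be uniform on $(0,1)$. Given $V=v$, set $W=v$ with probability $\min(v,1-v)^{a-1}$, and set $W=1-v$ otherwise. By symmetry, $W$ is uniform. Put $X=W^{-\gamma}$ and $Y=1/V$.

Then $U_1(t)=t^\gamma$ for $t>1$, so (H2) holds for every $\rho<0$. For $t\ge2$ and $x\le t/2$,

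$$c_t(x)=t^a\int_0^{\min(x,1)/t}v^{a-1}\,dv=\frac{\min(x,1)^a}{a}=c(x).$$

For $t/2<x<t$ we have $0\le c_t(x)-c(x)\le t^{a-1}$. Hence (H1) holds with any $q\in(2,a/\gamma)$, any $\beta_2\in(a-1,\gamma)$ and $\tau=a-1-\beta_2$. Direct integration gives $J(s)=1/(a-s)$ for $0<s<a$. In particular $J(2\gamma)>1$.

As $\beta_2\uparrow\gamma$, we have $|\tau|\uparrow\xi$. So, for any $\hat\xi$ satisfying (1), the theorem applies to $k=\lfloor n^\alpha\rfloor$ whenever $1-\eta<\alpha<h(\xi)$, with

$$\sigma^2=\frac{(a-\gamma)^2}{a-2\gamma}.$$

For $\gamma=0.4$ and $\eta=0.9$, this range is $0.1<\alpha<31/76\approx0.408$. Condition B(5) forces $\alpha<h(\gamma/2)=23/68\approx0.338$.

The conclusion fails for $h(\xi)<\alpha<1$, even with $\hat\xi=\xi$ and $d_n=2$. Here $\mu=1/(a-\gamma)$ and

$$\theta_{1/t}=t\int_0^{1/t}\big[v^{a-1-\gamma}+(1-v^{a-1})(1-v)^{-\gamma}\big]\,dv=\mu t^\xi+1+o(1).$$

With $t=n/k$, the inequality $\alpha>h(\xi)$ gives $1/T_n=o(t^{-\xi})$, and hence $\varepsilon=o(t^{-\xi})$. Therefore $ES_\pm=1+(1+o(1))t^{-\xi}/\mu$.

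Neither (6) nor (7) uses the second condition in (1). By (7), $\operatorname{Var}S_\pm=O(T_n^{-2})$, and then (6) gives $R=1+(1+o_P(1))t^{-\xi}/\mu$. Substituting in (8), with $1/p=2t$, yields

$$\frac{\hat\theta_p}{\theta_p}-1=\frac{1-2^{-\xi}+o_P(1)}{\mu}\,t^{-\xi}.$$

Thus $T_n(\hat\theta_p/\theta_p-1)\to\infty$ in probability. In this family, the theorem reaches the exact upper exponent for $k$.
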